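\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sq}{\square^{fin}_{\lambda,D}}

\title{Regular reduced products revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kennedy and Shelah states that, for a regular filter $D$ on
$\lambda$, the finite square principle $\sq$ is equivalent to an
Ehrenfeucht--Fra\"\i ss\'e property of reduced products and to three
universality properties of reduced powers. We give a short proof that the
principle is equivalent to the game property, that it implies the universality
properties, and that these are equivalent to one another. The remaining
implication is consistently false: relative to a supercompact cardinal, there
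can be a regular ultrafilter on $\aleph_\omega$ which has all three
universality properties and violates $\sq$. The equivalence is restored if the
embeddings are required to be cofinal.
\end{abstract}

Elementarily equivalent structures have isomorphic ultrapowers. Keisler
\cite{K} obtained this from GCH, using good ultrafilters, and Shelah \cite{S}
proved it in ZFC. In both proofs the ultrafilter is specially constructed.
Chang and Keisler \cite{CK} asked what can be said of an arbitrary regular
ultrafilter $D$ on $\lambda$. For languages of size at most $\lambda$, their
Conjectures 18 and 19 read in substance as follows.

\begin{quote}
Elementarily equivalent models of size at most $\lambda$ have isomorphic
ultrapowers modulo $D$.

Every ultrapower modulo $D$ is $\lambda^{++}$-universal, that is, each
elementarily equivalent model of size at most $\lambda^+$ embeds elementarily
into it.
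\end{quote}

Kennedy and Shelah \cite{KS1} derived the second statement, and a game version
of the first, from a combinatorial principle $\sq$. The main theorem of their
sequel \cite[Theorem 4]{KS2} asserts the converses too: it says that conditions
(i)--(iv) of Theorem~\ref{main} below are equivalent, and for ultrafilters
equivalent to (v). With V\"a\"an\"anen they went on to study when the principle
fails \cite{KSV1} and when it holds \cite{KSV2}.

Our aim was a simpler proof of that theorem. \emph{We do not prove it as stated,
and it cannot be proved unless supercompact cardinals are inconsistent.} By
Theorem~\ref{counter}, the universality conditions (iii)--(v) need not imply (i)
or (ii). We prove all the other implications, after a necessary correction to
the wording of (iv). We also supply a stronger form (vi) of universality which
is equivalent to (i).

The error in \cite{KS2} (we refer to the arXiv version) is in the proof of
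(iv)$\to$(i), where the sets $W_{\rho,j}$ are checked to be coherent. An index
$\beta$ found in a finite structure at coordinate $j$ is identified with an
index $i(\alpha,\rho_2)$ fixed in advance. For each triple of ordinals this is
justified at almost all $j$, but coherence needs it at every $j$. The
implication (ii)$\to$(i) is derived there through this step, so it too needs a
new proof.

Our proof of (ii)$\to$(i) uses one structure, the finite subsets of $\lambda^+$
with three binary relations. It replaces the $\lambda$ function symbols and the
class of finite structures of \cite{KS2}, and coherence comes from the fact that
initial segments of a set are comparable. The proof of (i)$\to$(ii) is that of
\cite{KS1}, included for completeness. As in \cite{KS2}, we obtain homomorphisms
from the game and name formulas by relation symbols. This lets us dispense with
the recursion on formulas in \cite{KS1}.

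Throughout, $\lambda$ is infinite, languages have size at most $\lambda$, and
filters are proper. ``Almost all $i$'' means all $i$ in some member of $D$. The
filter $D$ is \emph{regular} if there are finite sets $w_i\subseteq\lambda$ such
that each $\alpha<\lambda$ belongs to $w_i$ for almost all $i$. We write
$\hat m$ for the class of the constant function with value $m$. Player II wins a
play of the Ehrenfeucht--Fra\"\i ss\'e game if the two sequences played satisfy
the same atomic formulas. An \emph{existential $\Delta$-sentence} is the
existential closure of a finite conjunction of formulas from $\Delta$, with any
variables substituted.

\begin{definition}[\cite{KS1,KS2}]\label{def}
The principle $\sq$ says that there are $n_i<\omega$ and
$u^\zeta_i\subseteq\zeta$, for $i<\lambda$ and $\zeta<\lambda^+$, such that
\begin{itemize}
\item[(a)] $|u^\zeta_i|<n_i$;
\item[(b)] if $\gamma<\zeta$, then $\gamma\in u^\zeta_i$ for almost all $i$;
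\item[(c)] if $\gamma\in u^\zeta_i$, then $u^\gamma_i=u^\zeta_i\cap\gamma$.
\end{itemize}
\end{definition}

Clause (b) is usually stated for finite subsets of $\zeta$. The two forms agree
because $D$ is closed under finite intersections.

Here is the corrected theorem.

\begin{theorem}\label{main}
Let $D$ be a regular filter on $\lambda$, and consider the following conditions.
\begin{itemize}
\item[(i)] $\sq$.
\item[(ii)] Whenever $M_i\equiv N_i$ for all $i<\lambda$, player II has a
winning strategy in the Ehrenfeucht--Fra\"\i ss\'e game of length $\lambda^+$ on
$\prod_iM_i/D$ and $\prod_iN_i/D$.
\item[(iii)] Whenever $N\equiv M^\lambda/D$ and $|N|\le\lambda^+$, there is a
homomorphism $N\to M^\lambda/D$.
\item[(iv)] Whenever $\Delta$ is a set of formulas, $|N|\le\lambda^+$, and every
existential $\Delta$-sentence true in $N$ is true in $M$, there are
$f_a\in M^\lambda$ ($a\in N$) such that for $\varphi\in\Delta$,
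\[
N\models\varphi(a_1,\dots,a_k)\ \Longrightarrow\
\{i:M\models\varphi(f_{a_1}(i),\dots,f_{a_k}(i))\}\in D .
\]
\item[(v)] $M^\lambda/D$ is $\lambda^{++}$-universal for every $M$.
\item[(vi)] Whenever $M\equiv N$ have size at most $\lambda^+$, and $<$ is a
binary relation symbol such that any $\lambda$ elements of $N$ have a common
$<$-upper bound, there is a homomorphism $g:N\to M^\lambda/D$ such that for
every $m\in M$ some $a\in N$ satisfies $\hat m<g(a)$.
\end{itemize}
Then
\[
\mathrm{(i)}\Longleftrightarrow\mathrm{(ii)}\Longleftrightarrow\mathrm{(vi)}
\Longrightarrow\mathrm{(iii)}\Longleftrightarrow\mathrm{(iv)},
\]
and if $D$ is an ultrafilter, (iii) and (iv) are equivalent to (v). Restricting
(ii), (iii) or (iv) to models of size at most $\lambda^+$, or (iv) to
quantifier-free formulas, gives an equivalent condition.
\end{theorem}

We have stated (iv) in the form in which it is proved in \cite{KS1}. In
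\cite{KS2} the set $\Delta$ is quantifier-free, and both hypothesis and
conclusion refer to truth in $M^\lambda/D$. This makes no difference if $D$ is
an ultrafilter or $\Delta$ consists of atomic formulas. For general filters,
however, that wording does not follow from (i).

To see this, let $D=\bigcap_{n<\omega}U_n$, where the $U_n$ are nonprincipal
ultrafilters on $\omega$ concentrating on pairwise disjoint sets. Then $D$ is
regular, and (i) holds by \cite[Lemma 4]{KS1}, whose two-cardinal hypothesis is
trivial for $\lambda=\omega$. If $M$ is the two-element Boolean algebra, then
$M^\omega/D\cong\mathcal P(\omega)$. This algebra contains every finite Boolean
algebra, so it satisfies every existential sentence true in the algebra $N$ of
finite and cofinite subsets of $\omega_1$. But it has no uncountable antichain,
so $N$ does not embed into it.

\begin{proof}[Proof of Theorem~\ref{main}]
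(i)$\to$(ii): By regularity there are finite sets $\Phi_i$ of formulas such that
each formula belongs to $\Phi_i$ for almost all $i$. Apply the
Ehrenfeucht--Fra\"\i ss\'e theorem to $M_i$ and $N_i$ with the finitely many
relations defined by $\Phi_i$. It gives II a strategy $\sigma_i$ for $n_i$
rounds which ensures that corresponding tuples satisfy the same formulas of
$\Phi_i$.

In the long game II fixes a representative of each move of I. She answers in
round $\zeta$ so that, for every $i$,
\begin{quote}
the $i$th coordinates of the moves made in the rounds
$u^\zeta_i\cup\{\zeta\}$, taken in order, form a play according to $\sigma_i$.
\end{quote}
This is possible. Either $u^\zeta_i$ is empty, or by (c) it equals
$u^\gamma_i\cup\{\gamma\}$, where $\gamma$ is its largest element. So the rounds
in $u^\zeta_i$ already form a play according to $\sigma_i$. By (a) there are
fewer than $n_i$ of them, so $\sigma_i$ provides the $i$th coordinate of the
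answer.

Given an atomic formula $\varphi$ and finitely many rounds, take $\zeta$ above
those rounds. For almost all $i$ they all lie in $u^\zeta_i$, and
$\varphi\in\Phi_i$. For such $i$ the formula has the same truth value at the
corresponding coordinates in $M_i$ and $N_i$. Hence it has the same truth value
in the two reduced products, and II wins.

\medskip
(ii)$\to$(vi): In the game on $N^\lambda/D$ and $M^\lambda/D$, let I play all
the constants $\hat a$ ($a\in N$) and $\hat m$ ($m\in M$) against a winning
strategy. The result is a partial map $\pi$ from $N^\lambda/D$ to $M^\lambda/D$
which preserves atomic formulas, so $g(a)=\pi(\hat a)$ is a homomorphism. Each
$\hat m$ equals $\pi(b/D)$ for some $b\in N^\lambda$. Choose $a\in N$ with
$b(i)<a$ for all $i$. Then $b/D<\hat a$, and so $\hat m<g(a)$.

\medskip
(vi)$\to$(i): Let $J$ be the set of finite subsets of $\lambda^+$. Let $M$ be
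$J$ with the three relations
\begin{itemize}
\item $s\sqsubseteq t$: $s$ is an initial segment of $t$;
\item $s<t$: some element of $t$ exceeds all elements of $s$;
\item $|s|\le|t|$.
\end{itemize}

\noindent{\bf Claim.} There is $N\equiv M$ of size at most $\lambda^+$, with
elements $r$ and $t_\alpha$ ($\alpha<\lambda^+$), such that
\begin{itemize}
\item[(1)] $t_\alpha\sqsubseteq t_\beta$ and $|t_\alpha|\le|r|$ whenever
$\alpha<\beta<\lambda^+$;
\item[(2)] every $a\in N$ satisfies $a<t_\alpha$ for all sufficiently large
$\alpha$.
\end{itemize}

\noindent{\bf Proof of Claim.} Take an ultrafilter $W$ on $J$ containing
$\{x:\delta\in x\}$ for every $\delta<\lambda^+$. In $M^J/W$, let $t_\alpha$ be
the class of $x\mapsto x\cap\alpha$, and let $r$ be the class of
$x\mapsto\{k<\omega:k<|x|\}$. Then (1) holds. Let $N$ be the hull of these
elements under Skolem functions of $M$, applied coordinatewise.

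Each generating function takes at most $\lambda$ values. Therefore each
$a\in N$ is represented by a function $f$ with at most $\lambda$ values, and
these are all subsets of some $\delta<\lambda^+$. If $\alpha>\delta$, then
$f(x)<x\cap\alpha$ whenever $\delta\in x$. So $a<t_\alpha$, and the Claim is
proved.

\medskip
By (2), any $\lambda$ elements of $N$ have a common upper bound, so (vi) gives a
homomorphism $g$. Write $g(r)=h/D$. The relation $<$ is transitive in $M$, hence
in $M^\lambda/D$. So (2) and the last clause of (vi) show that each constant of
$M^\lambda/D$ is below $g(t_\alpha)$ for all sufficiently large $\alpha$.

We choose $\delta_\zeta,\alpha_\zeta<\lambda^+$ and $v_\zeta\in M^\lambda$ by
recursion on $\zeta<\lambda^+$. Let $\delta_\zeta$ exceed every ordinal in the
sets $v_\gamma(i)$, for $\gamma<\zeta$ and $i<\lambda$; there are at most
$\lambda$ such ordinals. Let $\alpha_\zeta$ be above the earlier
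$\alpha_\gamma$, and so large that the constant with value $\{\delta_\zeta\}$ is
below $g(t_{\alpha_\zeta})$. Let $v_\zeta$ represent $g(t_{\alpha_\zeta})$. By
this choice and (1), the set
\[
A_\zeta=\{i:\{\delta_\zeta\}<v_\zeta(i)\text{ and }|v_\zeta(i)|\le|h(i)|\}
\]
is in $D$. By the choice of $\delta_\zeta$,
\begin{equation}\tag{3}
v_\gamma(i)<v_\zeta(i)\quad\text{whenever }\gamma<\zeta\text{ and }i\in A_\zeta .
\end{equation}
Now put $n_i=|h(i)|+1$ and
\[
u^\zeta_i=\{\gamma<\zeta:\ i\in A_\gamma\cap A_\zeta\text{ and }
v_\gamma(i)\sqsubseteq v_\zeta(i)\}.
\]
We check the three clauses of Definition~\ref{def}.

(a): If $i\notin A_\zeta$, then $u^\zeta_i$ is empty. Otherwise the sets
$v_\gamma(i)$, $\gamma\in u^\zeta_i$, are nonempty initial segments of
$v_\zeta(i)$, and they are distinct by (3). So
$|u^\zeta_i|\le|v_\zeta(i)|<n_i$.

(b): If $\gamma<\zeta$, then $A_\gamma\cap A_\zeta\in D$, and by (1) we have
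$v_\gamma(i)\sqsubseteq v_\zeta(i)$ for almost all $i$.

(c): Let $\gamma\in u^\zeta_i$, and let $\beta<\gamma$ with $i\in A_\beta$. Then
$v_\gamma(i)\sqsubseteq v_\zeta(i)$, and $v_\beta(i)<v_\gamma(i)$ by (3). Hence
$v_\beta(i)$ is an initial segment of $v_\gamma(i)$ if and only if it is an
initial segment of $v_\zeta(i)$. This says that
$u^\gamma_i=u^\zeta_i\cap\gamma$.

\medskip
(ii)$\to$(iv) and (iii)$\to$(iv): Replace the language by one with a relation
symbol for each $\varphi\in\Delta$, interpreted by $\varphi$ in $M$ and in $N$.
In this language (iv) asks for a homomorphism $N\to M^\lambda/D$. Its hypothesis
says that every finite part of the positive atomic diagram of $N$ can be
satisfied in $M$, and hence, by constants, in $M^\lambda/D$. Let $K$ be either
$M$ or $M^\lambda/D$. By compactness and the L\"owenheim--Skolem theorem, $N$
has a homomorphism into some $K'\equiv K$ of size at most $\lambda^+$. It
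remains to find a homomorphism $K'\to M^\lambda/D$.

Under (iii), take $K=M^\lambda/D$ and apply (iii). Under (ii), take $K=M$ and
let I play all the constants of $(K')^\lambda/D$. The answers of II in
$M^\lambda/D$ give the homomorphism.

\medskip
(iv)$\to$(iii): Let $\Delta$ be the set of atomic formulas. An existential
$\Delta$-sentence true in $N$ is true in $M^\lambda/D$. It is then true in $M$,
since its witnesses work at almost every coordinate. The map $a\mapsto f_a/D$
given by (iv) is a homomorphism.

\medskip
If $D$ is an ultrafilter, (iv) with $\Delta$ the set of all formulas gives (v)
by \L o\'s's theorem. The implication (v)$\to$(iii) is immediate.

Finally we consider the restricted conditions. The proof of (ii)$\to$(vi) used
only models of size at most $\lambda^+$. In (iv) we may replace $M$ by an
elementary submodel of size at most $\lambda$, so (iv) is equivalent to its
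restriction to small models. That restriction follows from the restricted (iii)
by the argument above. And (iv)$\to$(iii) used only atomic formulas.
\end{proof}

\begin{corollary}[{\cite[Corollary 5]{KS2}}]
Let $D$ be a regular filter on $\lambda$, and assume $2^\lambda=\lambda^+$. Then
$\sq$ holds if and only if $\prod_iM_i/D\cong\prod_iN_i/D$ whenever
$M_i\equiv N_i$ are models of size at most $\lambda^+$.
\end{corollary}

\begin{proof}
These reduced products have size at most $\lambda^+$, so II wins the game of
length $\lambda^+$ on them exactly when they are isomorphic.
\end{proof}

We turn to the counterexample. From now on $\lambda=\aleph_\omega$. Chang's
Conjecture for $\aleph_\omega$, abbreviated CC, says that every structure on
$\lambda^+$ in a countable language has an elementary submodel $X$ with
$|X|=\aleph_1$ and $|X\cap\lambda|=\aleph_0$. Levinski, Magidor and Shelah
\cite{LMS} proved the consistency of GCH${}+{}$CC from large cardinals, and by
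Hayut \cite{H} a supercompact cardinal is more than enough. The first step of
the next proof is the folklore argument that ccc forcing preserves CC
(see \cite{EH}).

\begin{lemma}\label{partition}
The following holds in every model of CC and in all its ccc extensions.
\begin{itemize}
\item[$(*)$] Given $g_n:\lambda^+\to\lambda$ for $n<\omega$, and
$d:[\lambda^+]^2\to\omega$, there are $n<\omega$ and $\beta<\gamma<\zeta$ such
that $d(\beta,\zeta)=d(\gamma,\zeta)=n$ and $g_n(\beta)=g_n(\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the chain condition, the ground model has a sequence of functions
$g_{n,k}:\lambda^+\to\lambda$ such that
$g_n(\gamma)\in\{g_{n,k}(\gamma):k<\omega\}$ for all $n$ and $\gamma$. Apply CC
there to $(\lambda^+,g_{n,k})_{n,k<\omega}$. We get a set $X$ of size $\aleph_1$
on which every $g_n$ has countable range. Take $\zeta<\lambda^+$ above $X$. The
map $\gamma\mapsto\bigl(d(\gamma,\zeta),\,g_{d(\gamma,\zeta)}(\gamma)\bigr)$ has
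countable range on $X$, so it is not one-to-one.
\end{proof}

Fix a nonprincipal ultrafilter $E$ on $\omega$. By a \emph{sum} we mean an
ultrafilter
\[
D=\{A\subseteq I:\{n:A\cap I_n\in D_n\}\in E\},
\]
where $I$ is the disjoint union of sets $I_n$ with $|I_n|=\aleph_n$, and $D_n$
is an ultrafilter on $I_n$. Since $|I|=\lambda$, we may regard $D$ as an
ultrafilter on $\lambda$.

The next proof draws on several earlier ideas. Passing from the $u^\zeta_i$ to
coherent sets of size less than $\lambda$ is done in \cite{KS1}. Large cardinals
are used to refute $\sq$ for an ultrafilter in \cite{KSV1}, where, as we recall
it, the tools are also a sum and a partition property. Claim 2 uses the familiar
method of independent families \cite[Chapter VI]{Cl}; compare the universal
ultrapowers of \cite[\S7]{FS}. We know of no earlier separation of (v) from (i).

\begin{theorem}\label{counter}
Assume $(*)$ and $2^{\aleph_0}=2^\lambda=\lambda^+$. Then there is a regular
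ultrafilter $D$ on $\lambda=\aleph_\omega$ for which (iii), (iv) and (v) hold,
while (i) and (ii) fail. The assumptions are consistent relative to a
supercompact cardinal.
\end{theorem}

\begin{proof}
For the consistency, add $\aleph_{\omega+1}$ Cohen reals to a model of
GCH${}+{}$CC. Counting names gives $2^{\aleph_0}=2^\lambda=\lambda^+$, and
Lemma~\ref{partition} gives $(*)$. By Theorem~\ref{main} it now suffices to
prove two claims.

\medskip
\noindent{\bf Claim 1.} If $(*)$ holds, then $\sq$ fails for every sum $D$.

\medskip
\noindent{\bf Proof of Claim 1.} Suppose the sets $u^\zeta_i$ witness $\sq$, and
put
\[
C_n(\zeta)=\{\gamma<\zeta:\{i\in I_n:\gamma\in u^\zeta_i\}\in D_n\}.
\]
This set is covered by the $\aleph_n$ finite sets $u^\zeta_i$, $i\in I_n$. So
its order type $g_n(\zeta)$ is less than $\lambda$. If $\gamma\in C_n(\zeta)$,
then by (c) we have $u^\gamma_i=u^\zeta_i\cap\gamma$ for all $i$ in a member of
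$D_n$, whence $C_n(\gamma)=C_n(\zeta)\cap\gamma$. Thus $g_n$ is one-to-one on
$C_n(\zeta)$. By (b), for each $\gamma<\zeta$ we can choose $n=d(\gamma,\zeta)$
with $\gamma\in C_n(\zeta)$. These $g_n$ and $d$ contradict $(*)$.

\medskip
\noindent{\bf Claim 2.} If $2^{\aleph_0}=2^\lambda=\lambda^+$, then some sum $D$
is regular and satisfies (v).

\medskip
\noindent{\bf Proof of Claim 2.} Up to isomorphism and renaming of symbols there
are $2^\lambda=\lambda^+$ models of size at most $\lambda$. Let $\mathcal M$ be
a set of representatives. For each $M\in\mathcal M$ we make two choices.
\begin{itemize}
\item Choose a $\lambda^{++}$-universal $N_M\equiv M$ of size at most
$\lambda^+$. For finite $M$ take $M$ itself. Otherwise take a saturated model of
size $\lambda^+$, which exists because $2^\lambda=\lambda^+$
\cite[\S5.1]{CK}.
\item Write the language of $M$ as an increasing union of languages $L_{M,n}$ of
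size at most $\aleph_n$. Let $M_n$ be an elementary submodel of
$M{\restriction}L_{M,n}$ of size at most $\aleph_n$.
\end{itemize}

The Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{En} says that, for
infinite $\kappa$, a product of at most $2^\kappa$ spaces of density at most
$\kappa$ has density at most $\kappa$. The space
\[
[\omega_n]^{<\omega}\times\prod_{M\in\mathcal M}\ \prod_{a\in N_M}M_n
\]
is a product of $\lambda^+=2^{\aleph_0}$ discrete spaces, each of size at most
$\aleph_n$. So it has a dense subset $I_n$ of size $\aleph_n$. We treat the
$I_n$ as disjoint, and write $w_i$ and $f_{M,a}(i)$ for the coordinates of a
point $i\in I_n$. Consider the sets
\[
\{i\in I_n:\alpha\in w_i\}\qquad\text{and}\qquad
\{i\in I_n:M\models\varphi(f_{M,a_1}(i),\dots,f_{M,a_k}(i))\},
\]
where $\alpha<\omega_n$, $M\in\mathcal M$, and $\varphi$ is an
$L_{M,n}$-formula with $N_M\models\varphi(a_1,\dots,a_k)$.

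Any finitely many of these sets have a common point. Indeed, for each $M$
involved, the conjunction of the formulas concerned is satisfied in $N_M$. It is
therefore satisfied in $M$ by elements of $M_n$. Prescribe such elements at the
finitely many relevant coordinates, and prescribe a first coordinate containing
the relevant $\alpha$. This defines a nonempty open set, which meets $I_n$.

Let $D_n$ be an ultrafilter on $I_n$ containing all these sets, and let $D$ be
the sum. Each $\alpha<\lambda$ is below $\omega_n$ for all large $n$, so the
$w_i$ witness that $D$ is regular. Each formula in the language of $M$ is an
$L_{M,n}$-formula for all large $n$. So by \L o\'s's theorem
$a\mapsto f_{M,a}/D$ is an elementary embedding of $N_M$ into $M^I/D$. Hence
$M^I/D$ is $\lambda^{++}$-universal for every $M\in\mathcal M$.

An arbitrary model has an elementary submodel of size at most $\lambda$, and the
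ultrapower of the submodel is elementary in the ultrapower of the model. This
proves (v).
\end{proof}

In \cite[Corollary 6]{KS2} the failure of universality under GCH was deduced
from the implication we have just refuted. That conclusion is nevertheless
correct, and a direct argument gives it for an ultrafilter.

\begin{corollary}
Assume GCH and CC. Then there is a regular ultrafilter on $\aleph_\omega$ for
which all of (i)--(vi) fail.
\end{corollary}

\begin{proof}
Let $D$ be any regular sum. For example, let $I_n$ be a copy of
$[\omega_n]^{<\omega}$, and let $D_n$ contain $\{w:\alpha\in w\}$ for each
$\alpha<\omega_n$. By Theorem~\ref{main} it is enough to refute (iii).

For $\gamma<\zeta<\lambda^+$ choose $c(\gamma,\zeta)<\lambda$, one-to-one in
$\gamma$ for each $\zeta$. Let $M$ consist of the finite subsets of $\lambda^+$,
with inclusion and the pairwise disjoint relations
\[
R_\alpha=\{(\{\gamma\},\{\zeta\}):\gamma<\zeta,\ c(\gamma,\zeta)=\alpha\}
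\qquad(\alpha<\lambda).
\]
By compactness, $M$ has an elementary extension $N$ of size $\lambda^+$ with an
element $e$ such that $\{\gamma\}\subseteq e$ for all $\gamma<\lambda^+$.

Suppose a homomorphism $N\to M^I/D$ sends $e$ to $h/D$ and $\{\gamma\}$ to
$f_\gamma/D$. We may assume that $f_\gamma(i)\subseteq h(i)$ for all $i$. Then
there are at most $2^{\aleph_n}<\lambda$ restrictions
$f_\gamma{\restriction}I_n$, and we code them by ordinals $g_n(\gamma)<\lambda$.
For $\gamma<\zeta$ choose $n=d(\gamma,\zeta)$ such that
\[
\{i\in I_n:R_{c(\gamma,\zeta)}(f_\gamma(i),f_\zeta(i))\}\in D_n .
\]
Take $n$ and $\beta<\gamma<\zeta$ as in $(*)$. Then $f_\beta$ and $f_\gamma$
agree on $I_n$. So for some $i\in I_n$ the pair $(f_\gamma(i),f_\zeta(i))$ lies
in both $R_{c(\beta,\zeta)}$ and $R_{c(\gamma,\zeta)}$. This is impossible,
since $c(\beta,\zeta)\ne c(\gamma,\zeta)$.
\end{proof}

The ultrafilter of Theorem~\ref{counter} depends on having
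$2^{\aleph_0}>\lambda$. We leave open whether (v) implies (i) for regular
ultrafilters under GCH.

\end{document}
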